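\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill{\bf Q.E.D.}\par\bigskip}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pinf}{\pi_{\infty}}
\newcommand{\ponf}{\partial_{\infty}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kil}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{{\bf Cartan's formula, the Bruhat Poisson structure, and
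Kostant's harmonic forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evens and Lu proved that Kostant's operator $\partial$ on the invariant
forms of a flag manifold $K/T$ is conjugate, by the complex structure, to
the Koszul-Brylinski operator of the Bruhat Poisson structure, and hence
that Kostant's harmonic forms are Poisson harmonic. We prove this in
under a page from Cartan's formula $L_X=d\iota_X+\iota_Xd$ alone. The
modular vector field comes out of the same calculation, and no theory of
Poisson Lie groups is needed. We also give short proofs that these forms
exist, that they extend to the Schubert basis of the $S^1$-equivariant
cohomology, and that they are limits of Hodge harmonic forms.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_intro}

Let $K/T$ be the flag manifold of a compact connected semi-simple Lie
group $K$, and let $C=\oplus\, C^{p,q}$ be its space of $K$-invariant
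complex differential forms, bi-graded by the standard complex structure
$J$. Two operators of degree $-1$ act on $C$. The first, $\partial$, was
defined by Kostant \cite{ko:63} from the Lie algebra homology of
$\fn_-\oplus\fn_+$. The forms killed by both $d$ and $\partial$ are called
{\bf Kostant harmonic}. They have a basis $s^w$, indexed by the Weyl
group $W$, which is dual up to scalars to the Schubert varieties. The
second, $\ponf$, is the Koszul-Brylinski operator of the Bruhat Poisson
structure $\pinf$ and an invariant volume form. The forms killed by both
$d$ and $\ponf$ are called {\bf Poisson harmonic}.

\bigskip
The main theorem of Evens and Lu \cite{e-l:harm} identifies the two
notions. It consists of Theorems 3.10 and 3.14 and Corollary 3.15 there,
and we prove it in the same form.

\begin{itemize}
\item
{\bf Theorem \ref{thm_main}} {\it On $C$ we have
$\partial=J\ponf J^{-1}$. A form in $C^{p,q}$ is $\partial$-closed exactly
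when it is $\ponf$-closed, and so it is Kostant harmonic exactly when it
is Poisson harmonic. This applies to each of the forms $s^w$.}
\end{itemize}

The proof in \cite{e-l:harm} has four stages. The Manin triple of $K$ is
used to identify the Poisson differential on invariant multi-vector
fields of $K$ with the Lie algebra coboundary of $\fa+\fn$. This
identification is pushed down to $K/T$. It is then transferred to forms
through the volume form, with the modular vector field taken from
\cite{e-l-w:modular}. Finally the Manin triple is complexified, and the
resulting model of the cotangent space is compared with Kostant's.

\bigskip
None of these stages is needed. The structure $\pinf$ is the projection
of $r^R-r^L$, the difference of the right and left translates of an
$r$-matrix, and Cartan's formula can be applied to each term. On an
invariant form, the term $r^R$ gives a contraction with a vector field,
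which cancels the modular term of $\ponf$. The term $r^L$ gives a sum of
brackets of pairs of root vectors, each weighted by the sum of the signs
of its two roots. Pairs of opposite signs therefore drop out, and what
remains is
\[
\ponf\,=\,i\,(b_+-b_-),\qquad\text{while}\qquad \partial\,=\,-(b_++b_-).
\]
Here $b_\pm$ is the boundary operator of $\fn_\pm$. The theorem can be read
off from these two formulas. The whole argument is Lemma \ref{lem_cartan}
and Section \ref{sec_main}. It does not even use that $\pinf$ is Poisson.

\bigskip
The rest of the paper treats the other principal theorems of
\cite{e-l:harm}. The operator identity above does not depend on it.

\begin{itemize}
\item
{\bf Theorem \ref{thm_kostant}} gives the disjointness of $d$ and
$\partial$ and constructs the $s^w$. It uses no limit of metrics and no
formula for Kostant's Laplacian.
\item
{\bf Theorem \ref{thm_equi}} gives the equivariant Schubert basis,
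including the normalizing constants. It uses no coordinates or moment
maps on the cells.
\item
{\bf Theorem \ref{thm_limit}} exhibits the $s^w$ as limits of Hodge
harmonic forms. It uses no Drinfeld subalgebras, $\ast$-operators or
Green's operators.
\end{itemize}

For these we quote Kostant's description of the homology of $\fn_\pm$,
the description of the symplectic leaves of $\pinf$, the Bott-Samelson
resolution, and the localization formula. Each is stated where it is
used. No result of \cite{e-l:harm} or \cite{ko:63} is assumed.

\bigskip
We end with the relation to earlier work. The theorems are due to Kostant
and to Evens and Lu, and our contribution is to their proofs. The closest
antecedent is Remark 3.5 of \cite{e-l:harm}, where the formula
$\ponf=d\iota_r-\iota_rd$ on invariant forms is obtained from the Schouten
bracket, after the identification with Lie algebra homology has been
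proved. Remark 5.5 there is the analog for dynamical $r$-matrices. We
derive this formula directly and evaluate it. The other proofs of the
identification that we know specialize general theorems of Lu on Poisson
homogeneous spaces \cite{lu:homog} \cite{lu:cdyb} \cite{lu:note}. The
weighted bracket that appears is Semenov-Tian-Shansky's $R$-bracket
\cite{sts:r}, and writing a boundary operator through adjoint actions and
contractions goes back to Koszul \cite{kz:homology}.

Triangularity with respect to weights is used in \cite{ko:63} and
\cite{e-l:harm}, and in the extension of the disjointness theorem by
Evens and Graham \cite{e-g:bk}. The form of it that we use, namely the
invertibility of $\partial d$ on $\im\partial$, is borrowed from the
construction of BGG sequences \cite{c-s-s:bgg} \cite{c-d:bgg}. In Section
\ref{sec_equi}, the conjugation by $\exp\iota_{\pinf}$ and the first order
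equation on a cell follow \cite{e-l:harm}. The constants $\lambda_w$ were
first computed by Kostant and Kumar \cite{k-k:integral}, and again by Lu
\cite{lu:coor}. The rescaling of the adjoint of $d$ in Section
\ref{sec_limit} also occurs in Section 5.3 of \cite{e-l:harm}.

\section{Poisson harmonic forms and Cartan's formula}
\label{sec_poi}

We write $\iota$ for contraction, with the convention
$\iota_{X\wedge Y}=\iota_Y\iota_X$, and $[A,B]=AB-BA$ for operators on
forms. If a smooth map $f$ relates a multi-vector field $V$ to $V'$, then
$f^*\iota_{V'}=\iota_Vf^*$.

\begin{dfn}
\label{dfn_poi}
{\em Let $\pi$ be a bi-vector field and $\mu$ a volume form on a manifold.
The {\bf modular vector field} $\theta_\mu$ is defined by
$\iota_{\theta_\mu}\mu=d\iota_\pi\mu$, and the {\bf Koszul-Brylinski
operator} is
\[
\partial_{\pi,\mu}\,=\,[\iota_\pi,d]+\iota_{\theta_\mu}.
\]
Thus $\theta_\mu$ is the only vector field $\theta$ for which
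$[\iota_\pi,d]+\iota_\theta$ kills $\mu$. When $\pi$ is Poisson, a form
$\xi$ with $d\xi=\partial_{\pi,\mu}\xi=0$ is called {\bf Poisson
harmonic}.}
\end{dfn}

\begin{lem}
\label{lem_cartan}
For vector fields $X$ and $Y$,
\begin{align}
[\iota_{X\wedge Y},d]
&\,=\,\iota_YL_X-\iota_XL_Y+\iota_{[X,Y]} \label{eq_c1}\\
&\,=\,L_X\iota_Y-L_Y\iota_X-\iota_{[X,Y]}. \label{eq_c2}
\end{align}
\end{lem}

\pf By Cartan's formula, the left side is
\[
\iota_Y(L_X-d\iota_X)-(L_Y-\iota_Yd)\iota_X\,=\,\iota_YL_X-L_Y\iota_X .
\]
Now apply $[L_U,\iota_V]=\iota_{[U,V]}$ to the second term or to the
first. \qed

\section{The Bruhat Poisson structure and the Kostant operator}
\label{sec_bruhat}

\subsection{The operators $\ponf$ and $\partial$}
\label{sec_ops}

Let $\fg$ and $\fh$ be the complexifications of the Lie algebras $\fk$ and
$\ft$ of $K$ and $T$. Let $\Phi$ be the set of roots, fix a positive
system, and let $\epsilon_\alpha=\pm1$ be the sign of $\alpha\in\Phi$. Let
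$\fn_\pm$ be the sum of the positive or negative root spaces, and put
$\fm=\fn_-+\fn_+$. The Killing form $\kil{\ }{\ }$ identifies
$\alpha\in\fh^*$ with $H_\alpha\in\fh$. Choose root vectors with
\[
\kil{E_\alpha}{E_{-\alpha}}=1,\qquad \overline{E_\alpha}=-E_{-\alpha},
\]
where the bar is conjugation with respect to $\fk$. Then
$[E_\alpha,E_{-\alpha}]=H_\alpha$. Put
$\rho=\frac12\sum_{\alpha>0}\alpha$.

Let $\nu:K\to K/T$ be the projection. Superscripts $R$ and $L$ denote right
and left invariant extensions to $K$. The {\bf Bruhat Poisson structure}
\cite{lu-we:poi} is
\[
\pinf\,=\,\nu_*(r^R-r^L),\qquad
r\,=\,\frac i2\sum_{\alpha>0}E_\alpha\wedge E_{-\alpha}\in\wedge^2\fk .
\]
Fix a $K$-invariant volume form $\mu_0$ on $K/T$, and put
$\ponf=\partial_{\pinf,\mu_0}$. Let $\theta_0=\nu_*(iH_\rho)^R$, the vector
field generating left translation by $\exp(tiH_\rho)$.

\bigskip
Use the Killing form to identify the left invariant complex forms on $K$
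with $\wedge\fg$. For $x\in\fg$, the Lie derivative along $x^L$ is then
$\ad_x$, and contraction with $x^L$ is the anti-derivation $\iota_x$ with
$\iota_xy=\kil xy$. Pull-back by $\nu$ gives Kostant's identification
\[
C=(\wedge\fm)^T,\qquad C^{p,q}=(\wedge^p\fn_-\otimes\wedge^q\fn_+)^T .
\]
The complex structure $J$ of $K/T\cong G/B_-$ acts by
$JE_\alpha=-i\epsilon_\alpha E_\alpha$, hence by $i^{p-q}$ on $C^{p,q}$. A
{\bf monomial} is a wedge product of distinct root vectors $E_\gamma$.

\begin{nota}
\label{nota_b}
{\em For a symmetric function $a=a(\alpha,\beta)$ of two roots, define an
operator $b\{a\}$ on $\wedge\fm$ by
\[
b\{a\}(E_{\gamma_1}\wedge\cdots\wedge E_{\gamma_n})=
\sum_{\substack{j<k\\ \gamma_j+\gamma_k\in\Phi}}
(-1)^{j+k}a(\gamma_j,\gamma_k)\,[E_{\gamma_j},E_{\gamma_k}]\wedge E^{(jk)},
\]
where $E^{(jk)}$ is the monomial with its $j$-th and $k$-th factors
deleted. It preserves $C$. Write $b_+$ (resp.\ $b_-$) for $b\{a\}$ when $a$
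is $1$ on pairs of positive (resp.\ negative) roots and $0$ on all other
pairs.}
\end{nota}

Thus $b_++b_-$ is the Chevalley-Eilenberg boundary operator of the direct
sum Lie algebra $\fn_-\oplus\fn_+$. The {\bf Kostant operator} on $C$ is by
definition
\[
\partial\,=\,-(b_++b_-).
\]

\subsection{Proof of the main theorem}
\label{sec_main}

Only the case $\varphi=\epsilon$ of the next proposition is needed here.
The general case has the same proof and is used in Section
\ref{sec_limit}.

\begin{prop}
\label{prop_key}
For a real function $\varphi$ on $\Phi$ with
$\varphi_{-\alpha}=-\varphi_\alpha$, put
\[
r_\varphi=\frac i2\sum_{\alpha>0}\varphi_\alpha E_\alpha\wedge E_{-\alpha},
\qquad \pi_\varphi=\nu_*(r^R-r_\varphi^L).
\]
The modular vector field of $\pi_\varphi$ for $\mu_0$ is $\theta_0$, and on
$C$,
\begin{equation}
\label{eq_key}
\partial_{\pi_\varphi,\mu_0}\,=\,-[\iota_{r_\varphi^L},d]\,=\,
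\frac i2\,b\{\varphi_\alpha+\varphi_\beta\}.
\end{equation}
\end{prop}

\pf Regard $\xi\in C$ as a left invariant form on $K$. Right invariant
vector fields generate left translations, so $L_{x^R}\xi=0$. They also
satisfy $[x^R,y^R]=-[x,y]^R$. Hence (\ref{eq_c1}) gives
\[
[\iota_{r^R},d]\,\xi\,=\,-\frac i2\sum_{\alpha>0}\iota_{H_\alpha^R}\,\xi
\,=\,-\iota_{(iH_\rho)^R}\,\xi .
\]
Therefore $[\iota_{\pi_\varphi},d]+\iota_{\theta_0}$ acts on $C$ as
$-[\iota_{r_\varphi^L},d]$. Since $\iota_{H_\alpha}\xi=0$, formula
(\ref{eq_c2}) gives
\[
-[\iota_{r_\varphi^L},d]\,\xi\,=\,
-\frac i2\sum_{\alpha\in\Phi}\varphi_\alpha\ad_{E_\alpha}
\iota_{E_{-\alpha}}\,\xi .
\]
For $\xi=E_{\gamma_1}\wedge\cdots\wedge E_{\gamma_n}$, the right side
deletes one factor and brackets it with another. Each pair $j<k$ occurs
twice, for a total of
\[
\frac i2\,(-1)^{j+k}(\varphi_{\gamma_j}+\varphi_{\gamma_k})\,
[E_{\gamma_j},E_{\gamma_k}]\wedge E^{(jk)}.
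\]
This is zero unless $\gamma_j+\gamma_k$ is a root, because $\varphi$ is
odd. So $[\iota_{\pi_\varphi},d]+\iota_{\theta_0}=
\frac i2b\{\varphi_\alpha+\varphi_\beta\}$ on $C$. This operator kills
$\mu_0$, since in a monomial of top degree each bracket repeats one of the
remaining factors. Hence $\theta_0$ is the modular vector field. \qed

\begin{thm}
\label{thm_main}
On $C$ we have
\[
\ponf=i\,(b_+-b_-),\qquad \partial=J\ponf J^{-1}=-J^{-1}\ponf J .
\]
A form in $C^{p,q}$ is $\partial$-closed if and only if it is
$\ponf$-closed. In particular, it is Kostant harmonic if and only if it is
Poisson harmonic for $\pinf$ and $\mu_0$.
\end{thm}

\pf The first formula is (\ref{eq_key}) for $\varphi=\epsilon$. Since $b_+$
lowers $q$ by one and $b_-$ lowers $p$ by one, we have
$Jb_\pm J^{-1}=\pm i\,b_\pm$ and $J^{-1}b_\pm J=\mp i\,b_\pm$. This gives the
second formula. The rest follows because $J$ is a non-zero scalar on
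$C^{p,q}$. \qed

Kostant's forms $s^w$ are Kostant harmonic and of pure bi-degree, so they
are Poisson harmonic. The next subsection constructs them and proves these
two properties.

\subsection{Kostant's harmonic forms}
\label{sec_kostant}

For $w\in W$, let $\Psi_w=\{\beta>0:\ w\beta<0\}$, a set of $l(w)$ roots. We
quote the following theorem of Kostant \cite[\S 5]{ko:61}.
{\it The monomials $\bigwedge_{\beta\in\Psi_w}E_{\pm\beta}$, for $w\in W$,
are cycles representing a basis of the homology of $\fn_\pm$, and each of
them spans its weight space in $\wedge\fn_\pm$.} By the K\"unneth formula,
the forms
\[
h^w\,=\,\bigwedge_{\beta\in\Psi_w}(iE_{-\beta}\wedge E_\beta)\,\in\,
C^{l(w),l(w)}
\]
represent a basis of $H(C,\partial)$. (The form $h^w$ is called
$h^{w^{-1}}$ in \cite{e-l:harm}.) As $\partial$ preserves the weights in
$\wedge\fn_-$ and $\wedge\fn_+$ separately, $h^w$ has coefficient zero in
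every $\partial$-exact form.

\bigskip
Give $C$ the Hermitian product in which the monomials are orthonormal. In
degree $n$ it is $(-1)^n\kil{\xi}{\bar\eta}$. The usual formula for the
differential of an invariant form says that
$\kil{d\xi}{\eta}=\kil{\xi}{b\{1\}\eta}$ for $\xi,\eta\in C$, and $b\{1\}$
commutes with conjugation. So the adjoint of $d$ is
\begin{equation}
\label{eq_adj}
d^*\,=\,-b\{1\}.
\end{equation}
Grade $C$ by {\bf height}, the height of a monomial being the sum of the
heights of its positive roots. Brackets of roots of the same sign preserve
the height, and brackets of roots of opposite signs lower it. Thus
$\partial$ preserves the height, and
\begin{equation}
\label{eq_tri}
d\,=\,\partial^*+(\text{terms that raise the height}).
\end{equation}

\begin{thm}
\label{thm_kostant}
The operators $d$ and $\partial$ on $C$ are disjoint:
\[
\im\partial\cap\Ker d\,=\,\im d\cap\Ker\partial\,=\,0 .
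\]
For each $w\in W$ there is a unique closed form
$s^w\in h^w+\im\partial$. It lies in $C^{l(w),l(w)}$, and the $s^w$ are a
basis of the Kostant harmonic forms.
\end{thm}

\pf Let $0\neq\eta\in\im\partial$. Its non-zero component $\eta_0$ of lowest
height also lies in $\im\partial$. By (\ref{eq_tri}), the component of
$\partial d\eta$ in that height is $\partial\partial^*\eta_0\neq0$. So
$\partial d$ is injective on $\im\partial$, which means that
\[
\im\partial\cap\Ker d=0,\qquad d(\im\partial)\cap\Ker\partial=0 .
\]
Both $H(C,\partial)$ and $H(C,d)=H(K/T,\mathbb{C})$ have dimension $|W|$, so
$d$ and $\partial$ have the same rank. Hence $d(\im\partial)=\im d$ and
$C=\Ker d\oplus\im\partial$. This proves disjointness, and the existence and
uniqueness of $s^w$. It also shows that each Kostant harmonic form $\xi$
equals $\sum_vc_vs^v$, where $c_v$ is the coefficient of $h^v$ in $\xi$.

It remains to find the bi-degree. Write $d=d'+d''$ with bi-degrees $(1,0)$
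and $(0,1)$. By (\ref{eq_key}), $\ponf$ is a commutator with $d$, so
$d\ponf+\ponf d=0$ on $C$. The components of this identity of bi-degrees
$(1,-1)$ and $(-1,1)$ are
\[
d'b_++b_+d'=0,\qquad d''b_-+b_-d''=0 .
\]
Hence $S=d\partial+\partial d$ preserves the bi-degree. By disjointness,
$\Ker S=\Ker d\cap\Ker\partial$. So the component of $s^w$ in $C^{l(w),l(w)}$
is Kostant harmonic. In it the coefficient of $h^v$ is $\delta_{v,w}$, and
so it equals $s^w$. \qed

These are the forms $s^w$ of \cite{ko:63} and \cite{e-l:harm}, which are
defined there as the harmonic representatives of the classes
$[h^w]\in H(C,\partial)$.

\begin{rem}
{\em The hypothesis of pure bi-degree in Theorem \ref{thm_main} cannot be
dropped. For $K=SU(3)$ we have $C^1=0$ and
$\dim C^2=3>\dim H^2(K/T,\mathbb{C})$, so some $\omega\in C^2$ is not closed.
Then $\ponf d\omega=-d\ponf\omega=0$. Thus $d\omega$ is Poisson harmonic,
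but by disjointness it is not Kostant harmonic.}
\end{rem}

\section{The Schubert basis in $S^1$-equivariant cohomology}
\label{sec_equi}

Regard $v\in W$ as a point of $K/T\cong G/B_+$. Let $\Sigma_v=B_+v$ be its
Schubert cell, with the complex orientation, and let $X_v$ be the closure
of $\Sigma_v$. The flow of $\theta_0$ is a circle action, and its
equivariant differential is $d+u\iota_{\theta_0}$, where $\deg u=2$. The
{\bf Schubert basis} of $H_{S^1}(K/T,\mathbb{C})$ consists of the classes
$\sigma^{(w)}$ of degree $2l(w)$ with $\int_{X_v}\sigma^{(w)}=\delta_{v,w}$
for all $v$. We quote three standard facts.

\begin{enumerate}
\item
The cells $\Sigma_v$ are the symplectic leaves of $\pinf$
\cite{lu-we:poi}.
\item
The Bott-Samelson resolution $Z_w\to X_w$ is a $T$-equivariant map from a
smooth projective variety. It is an isomorphism over $\Sigma_w$, and the
zeros of $\theta_0$ on $Z_w$ are isolated \cite{de:res}.
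\item
Let $\theta$ generate a holomorphic circle action with isolated fixed
points on a compact complex manifold $Z$. If $\xi$ is invariant and
$(d+u\iota_\theta)\xi=0$, then
\[
\int_Z\xi\,=\,\sum_{\theta(z)=0}\xi_0(z)\prod_j\frac{2\pi}{-u\,a_j(z)} .
\]
Here $\xi_0$ is the $0$-form part of $\xi$, and the flow acts on the
holomorphic tangent space at $z$ with eigenvalues $e^{ita_j(z)}$
\cite{b-v:loc} \cite{a-b:equi}.
\end{enumerate}

\begin{thm}
\label{thm_equi}
The form $s^w(u)=\exp(-u\iota_{\pinf})\,s^w$ is equivariantly closed. Its
pull-back to $\Sigma_v$ vanishes if $v\neq w$ and $l(v)\le l(w)$. Moreover,
\[
\int_{X_v}s^w(u)\,=\,\lambda_w\,\delta_{v,w},\qquad
\lambda_w\,=\prod_{\alpha>0,\ w^{-1}\alpha<0}\frac{2\pi}{\kil\rho\alpha}.
\]
Hence the classes $[s^w(u)]/\lambda_w$ are the Schubert basis. At $u=0$ they
give the basis of $H(K/T,\mathbb{C})$ dual to the $X_v$.
\end{thm}

\pf The form $s^w(u)$ is $T$-invariant, because $s^w$ and $\pinf$ are. Since
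$\pinf$ is Poisson, $[\iota_{\pinf},[\iota_{\pinf},d]]=0$, and so
\[
\exp(u\iota_{\pinf})\,(d+u\iota_{\theta_0})\,\exp(-u\iota_{\pinf})
\,=\,d+u\ponf .
\]
The right side kills $s^w$ by Theorems \ref{thm_main} and
\ref{thm_kostant}. This proves the first assertion.

Put $l=l(w)$. The case $l=0$ is trivial, so let $l>0$. If $l(v)>l$, the
integral vanishes for reasons of degree. Both $\pinf$ and $\theta_0$ are
tangent to $\Sigma_v$, so pull-back to $\Sigma_v$ commutes with
$\iota_{\pinf}$ and $\iota_{\theta_0}$. If $l(v)<l$, then $s^w$ pulls back to
zero, and therefore so does $s^w(u)$.

Suppose that $l(v)=l$. Let $\Omega$ be the symplectic form of $\Sigma_v$, with
the sign fixed by $\iota_{\pinf}\Omega=l$. The pull-back of $s^w$ is
$f\,\Omega^l/l!$, where $f$ is the pairing of $s^w$ with $\pinf^l/l!$. The
equation $\ponf s^w=0$ pulls back to
$(df-f\iota_{\theta_0}\Omega)\wedge\Omega^{l-1}=0$, that is,
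\[
df\,=\,f\,\iota_{\theta_0}\Omega .
\]
This is a linear differential equation along each path, so $f\equiv0$ if
$f(v)=0$. Let $\dot v\in K$ represent $v$. Translating $\pinf(v)$ to the base
point by $\dot v^{-1}$ gives
\[
\Ad_{\dot v^{-1}}r-r\,=\,-i\sum_{\beta\in\Psi_v}E_\beta\wedge E_{-\beta}.
\]
Its $l$-th power, divided by $l!$, pairs to $1$ with $h^v$ and to $0$ with
every monomial not proportional to $h^v$. So $f(v)$ is the coefficient of
$h^v$ in $s^w$, namely $\delta_{v,w}$. This proves all the vanishing
statements.

Finally, apply the localization formula to the pull-back of $s^w(u)$ to
$Z_w$. Every fixed point other than $w$ lies over some $v$ with $l(v)<l$,
where the $0$-form part of $s^w(u)$ vanishes. At $w$ that part is
$(-u)^lf(w)=(-u)^l$, and the $a_j$ are the numbers $\kil\rho\alpha$ with
$\alpha>0$ and $w^{-1}\alpha<0$. So the integral is $\lambda_w$. \qed

\section{Limits of Hodge harmonic forms}
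\label{sec_limit}

Let $\lambda\in i\ft$ satisfy $\alpha(\lambda)>0$ for all $\alpha>0$, and put
\[
\varphi_\alpha=\coth\alpha(\lambda),\qquad
c_\alpha=\frac1{2\,|\sinh\alpha(\lambda)|}\qquad(\alpha\in\Phi).
\]
The bi-vector field $\pi_\varphi$ is the one called $\pi_\lambda$ in
\cite{e-l:harm} (see also \cite{lu:cdyb}). Write $\partial_\lambda$ for
$\partial_{\pi_\varphi,\mu_0}$. Let $h_\lambda$ be the invariant Hermitian
metric for which the covectors $E_\alpha$ are orthogonal with squared
lengths $c_\alpha$. Let $d_{*,\lambda}$ be the adjoint of $d$ for $h_\lambda$,
let $S_\lambda$ be the Hodge Laplacian, and let $s^w_\lambda$ be the Hodge
harmonic form cohomologous to $s^w$. We write $\lambda\to\infty$ when
$\alpha(\lambda)\to+\infty$ for every $\alpha>0$. This includes the rays
$\lambda+tH_\rho$ considered in \cite{e-l:harm}.

\begin{thm}
\label{thm_limit}
On $C$ we have $d_{*,\lambda}=J\partial_\lambda J^{-1}$. As
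$\lambda\to\infty$,
\[
d_{*,\lambda}\to\partial,\qquad S_\lambda\to d\partial+\partial d,\qquad
s^w_\lambda\to s^w .
\]
\end{thm}

\pf If $D$ is the automorphism of $\wedge\fm$ with
$DE_\alpha=t_\alpha E_\alpha$, then
\[
D\,b\{a\}\,D^{-1}\,=\,b\{a\,t_{\alpha+\beta}/(t_\alpha t_\beta)\}.
\]
For $t_\alpha=1/c_\alpha$ we have $d_{*,\lambda}=Dd^*D^{-1}$. So
(\ref{eq_adj}) and the identity
$\coth x+\coth y=\sinh(x+y)/(\sinh x\sinh y)$ give
\[
d_{*,\lambda}\,=\,-b\{c_\alpha c_\beta/c_{\alpha+\beta}\}\,=\,
-\tfrac12\,b\{|\varphi_\alpha+\varphi_\beta|\}.
\]
For $D=J$, the factor $t_{\alpha+\beta}/(t_\alpha t_\beta)$ is
$i\epsilon_\alpha\epsilon_\beta\epsilon_{\alpha+\beta}$, which by the same
identity is $i$ times the sign of $\varphi_\alpha+\varphi_\beta$. So
(\ref{eq_key}) gives the same expression for $J\partial_\lambda J^{-1}$. As
$\lambda\to\infty$ we have $\varphi\to\epsilon$, and the first two limits
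follow.

The form $s^w_\lambda$ is invariant because $K$ is connected and acts by
isometries. By averaging over $K$, we may write $s^w_\lambda=s^w+\eta_\lambda$
with $\eta_\lambda\in d(C)$. Then
\[
d_{*,\lambda}\eta_\lambda\,=\,-d_{*,\lambda}s^w\,\to\,-\partial s^w\,=\,0 .
\]
By Theorem \ref{thm_kostant}, $\partial$ is injective on the finite
dimensional space $d(C)$. So the operators $d_{*,\lambda}$ are uniformly
bounded below on $d(C)$ for large $\lambda$, and $\eta_\lambda\to0$. \qed

\begin{rem}
{\em In \cite{e-l:harm}, $s^w_\lambda$ is defined as the element of
$\Ker S_\lambda$ congruent to $s^w$ modulo $\im S$. This is the form used
above. Indeed, by disjointness $S=d\partial+\partial d$ maps $d(C)$
injectively into itself, so $d(C)\subset\im S$.}
\end{rem}

\end{document}
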